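\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}

\usepackage{mathtools}

\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\dist}{dist}

\title{Finding General Factors of a Given Size Is Hard}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}

\authorrunning{Claude}
\Copyright{Claude}

\ccsdesc[100]{Theory of computation $\rightarrow$ Problems, reductions and completeness}

\keywords{general factors, antifactors, exact matching, Tutte matrix, Exponential Time Hypothesis}

\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
    A general factor of a graph is a spanning subgraph in which the degree of each vertex belongs to a prescribed list.
    If no list skips two consecutive values, then smallest and largest general factors can be computed in polynomial time.
    We ask whether the same holds, at least with randomization, for general factors with a given number of edges, as it does for the \textsc{Exact Matching}-problem.
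    Under standard hypotheses the answer is no.
    A polynomial-time algorithm would make \textsc{Clique} fixed-parameter tractable, and the Exponential Time Hypothesis excludes running time $n^{c \log n / \log\log n}$ on $n$-vertex graphs for some $c > 0$.
    This holds even if the graph is bipartite and the only requirement is that each vertex has even degree or keeps all of its edges.
    Under the same hypotheses, general factors have no weight-preserving reduction to perfect matchings and no analog of the Tutte matrix.
\end{abstract}

\section{Introduction}

The \textsc{General Factor}-problem and the \textsc{Exact Matching}-problem are two classical extensions of perfect matching that can still be solved efficiently.
In the former, each vertex of a graph has a list of allowed degrees, and we look for a spanning subgraph that respects all lists.
Cornu\'ejols~\cite{Cornuejols1988} solved it in polynomial time when the lists have \emph{short gaps}, that is, when no list misses two consecutive integers between its minimum and its maximum.
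In the latter, we look for a perfect matching with a given number of red edges, which Mulmuley, Vazirani and Vazirani~\cite{MVV1987} do in randomized polynomial time.
It is natural to ask for a common generalization.

\begin{question}\label{quest:exact}
    Given a graph, degree lists with short gaps, and an integer~$t$, can we decide in randomized polynomial time whether some spanning subgraph with exactly~$t$ edges respects all lists?
\end{question}

Let us call this the \textsc{Exact Factor}-problem.
It contains \textsc{Exact Matching}, as we can subdivide each red edge by a vertex with list $\{0,2\}$.
To our knowledge its complexity has been open, although we do not know of a place where \cref{quest:exact} is posed explicitly.

The known results point towards a positive answer.
Dudycz and Paluch~\cite{DudyczPaluch2018} compute the smallest and the largest feasible~$t$ in polynomial time.
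Further, if each list is an \emph{interval} $\{a,a+1,\ldots,b\}$ or a \emph{parity interval} $\{a,a+2,\ldots,b\}$, then each vertex can be replaced by a matching gadget (see~\cite{ShaoZivny2023}), and the algorithm of~\cite{MVV1987} handles every~$t$.

We show that the answer is nevertheless negative, and that adding a single value to a parity interval is enough.
We say that the list of a vertex~$v$ in a graph~$G$ is \emph{even-or-full} if it consists of $\deg_G(v)$ and all even numbers between~$0$ and~$\deg_G(v)$.
Such lists have short gaps.
If all lists are even-or-full, then minimization and maximization are trivial, because we may take no edges or all edges.
The sizes in between are hard.

\begin{theorem}\label{thm:main}
    The following holds for \textsc{Exact Factor} on $n$-vertex bipartite graphs in which all lists are even-or-full.
    \begin{enumerate}[(i)]
        \item Unless \textsc{Clique} is fixed-parameter tractable, there is no polynomial-time algorithm.
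        \item Under the Exponential Time Hypothesis, there is a constant $c > 0$ such that no algorithm runs in time $\mathcal{O}(n^{c \log n / \log\log n})$.
        \item Under the same hypothesis and for the same~$c$, if~$\Delta$ is a sufficiently large constant, then no algorithm runs in time $\mathcal{O}(n^{c \Delta / \log \Delta})$ on graphs of maximum degree at most~$\Delta$.
    \end{enumerate}
\end{theorem}

Here and below, algorithms may be randomized with bounded error, both in the hypotheses and in the conclusions.
Our reductions are deterministic, so \cref{thm:main} also holds if all algorithms are required to be deterministic.
Let us stress that we do not prove \textsf{NP}-hardness, and that we have no matching upper bound.
We come back to this in \cref{sec:discussion}.

The source of the hardness is easy to describe.
A vertex of odd degree~$s \geq 3$ with list $\{0,s\}$ takes all of its edges or none, and such vertices make the \textsc{General Factor}-problem \textsf{NP}-complete.
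With an even-or-full list, the vertex can evade this choice by taking any even number of edges.
But if we know that a \emph{group} of such vertices takes an odd number of edges in total, then one of them takes all of its edges.
So one parity condition forces one choice among all vertices of the group.
What remains is to express many parity conditions by the single number~$t$, while keeping the graph small.

Accordingly, the proof of \cref{thm:main} has three parts.
We start by encoding the task of selecting consistent rows from~$k$ tables as a factor problem with~$k$ parity conditions.
We then subdivide edges so that the~$k$ edge counts become the digits of one number.
Each group can only take few edges, even though it may have very many vertices, and so a small base suffices.
Lastly, we attach pendant paths to make all lists even-or-full.

\subparagraph{Outline.}
Related work is reviewed next, and \cref{subsec:preliminaries} fixes notation and states the hypotheses and results we rely on.
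\Cref{sec:exact-factor} contains the proofs:
We treat parity conditions in \cref{subsec:parity}, turn them into one size condition in \cref{subsec:size}, and derive \cref{thm:main} in \cref{subsec:lower-bounds}.
In \cref{subsec:almost} we show that the problem becomes easy if two lists may be violated.
We close with open problems in \cref{sec:discussion}.

\subparagraph{Related work.}
Closest to our result is a theorem of Shao and \v{Z}ivn\'y~\cite{ShaoZivny2023}.
They prove that a list with short gaps can be simulated by a matching gadget only if it is an interval or a parity interval.
Their theorem is unconditional and already applies to the list $\{0,2,3\}$, but it concerns the replacement of a single vertex and gives no lower bound on running times.
Our results are conditional and need longer lists.
In return, they apply to arbitrary algorithms, and hence also to reductions that transform the graph as a whole (\cref{cor:no-reduction}).

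General factors go back to Lov\'asz~\cite{Lovasz1972}; see Seb\H{o}~\cite{Sebo2026} for a recent account.
Even-or-full lists never forbid two consecutive degrees, so they belong to the more restricted class of \emph{general antifactors}, for which Seb\H{o}~\cite{Sebo1993} gave a simpler algorithm.
Kobayashi~\cite{Kobayashi2023} extended the optimization algorithm of Dudycz and Paluch to jump systems.
Marx, Sankar and Schepper~\cite{MSS2021} count the general factors of any given size in graphs of bounded treewidth, and prove lower bounds for the decision problem when lists have longer gaps.

\textsc{Exact Matching} was introduced by Papadimitriou and Yannakakis~\cite{PY1982}.
Camerini, Galbiati and Maffioli~\cite{CGM1992} extended its randomized solution to linear matroid parity, and a recent preprint of Du~\cite{Du2026} presents a deterministic algorithm for bipartite graphs.
On the negative side, Doron-Arad, Kulik and Shachnai~\cite{DKS2024} rule out pseudo-polynomial algorithms for finding a basis of given weight in a matroid that is accessed by an oracle.

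Besides the parity argument above, our reduction uses three standard devices: the cyclic truth-setting gadget known from \textsc{3-Dimensional Matching}~\cite{GareyJohnson1979}, the digit encoding known from \textsc{Subset Sum}~\cite{Karp1972}, and the grouping of constraints that is common in lower bounds under the Exponential Time Hypothesis~\cite[Chapter~14]{Cygan2015}.

\subsection{Preliminaries}
\label{subsec:preliminaries}

Graphs are finite and simple, and logarithms are to base~$2$.
We identify a spanning subgraph of $G = (V,E)$ with its edge set $F \subseteq E$, call~$|F|$ its \emph{size}, and write $\deg_F(v)$ for the number of edges of~$F$ at a vertex~$v$.
The \emph{length} of a path is its number of edges.

\subparagraph{General Factors.}
Let each vertex~$v$ of~$G$ have a non-empty \emph{list} $B(v) \subseteq \{0,\ldots,\deg_G(v)\}$.
A \emph{$B$-factor} is a set $F \subseteq E$ with $\deg_F(v) \in B(v)$ for all~$v \in V$.
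All lists from now on have short gaps.
If all lists are even-or-full, then they are determined by~$G$, and we speak of an \emph{even-or-full factor}.
Note that the even-or-full lists for degrees $1$, $2$ and~$4$ are $\{0,1\}$, $\{0,2\}$ and $\{0,2,4\}$, respectively.

The next two results are needed for \cref{cor:no-reduction} and \cref{prop:almost} only.

\begin{theorem}[Mulmuley, Vazirani and Vazirani~\cite{MVV1987}; see also~\cite{CGM1992}]
    \label{thm:mvv}
    Given a graph with non-negative integer edge weights encoded in unary and an integer~$t$, one can decide in randomized polynomial time whether there is a perfect matching of weight exactly~$t$.
\end{theorem}

\begin{theorem}[Cornu\'ejols~\cite{Cornuejols1988}, Dudycz and Paluch~\cite{DudyczPaluch2018}]
    \label{thm:optimal-factor}
    Given a graph and lists~$B$ with short gaps, one can decide in deterministic polynomial time whether a $B$-factor exists, and if so, compute one of minimum size and one of maximum size.
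\end{theorem}

\subparagraph{Hypotheses.}
\textsc{Clique} is \emph{fixed-parameter tractable} if, for some computable function~$f$, we can decide in time $f(\kappa) \cdot N^{\mathcal{O}(1)}$ whether an $N$-vertex graph has a clique on~$\kappa$ vertices.
We use the \emph{Exponential Time Hypothesis} (ETH) in the following form, which is equivalent to the usual one by the Sparsification Lemma~\cite{IPZ2001}:
There is a $\delta > 0$ such that \textsc{3-Sat} with~$m$ clauses cannot be solved in time $\mathcal{O}(2^{\delta m})$.
ETH implies that \textsc{Clique} is not fixed-parameter tractable~\cite[Chapter~14]{Cygan2015}.

\subparagraph{Tables.}
A \emph{table} consists of a set~$X$ of Boolean variables and a set~$T$ of assignments $X \to \{0,1\}$, called its \emph{rows}.
In the \textsc{Join}-problem we are given tables $(X_1,T_1),\ldots,(X_k,T_k)$.
We ask for rows $\rho_1 \in T_1, \ldots, \rho_k \in T_k$ that are \emph{consistent}, meaning that any two of them agree on their common variables.
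Rows of different tables are regarded as different objects, and $r = |T_1| + \cdots + |T_k|$ is the total number of rows.
An instance has \emph{width at most~$s$} if $|X_i| \leq s$ for all~$i$.
In this case we may assume that $|X_i| = s$ for all~$i$, by adding to each table new variables that occur in no other table and are~$0$ in all of its rows.

Both hypotheses enter our proofs through \textsc{Join}.

\begin{lemma}
    \label{lem:to-join}
    In time polynomial in the stated bounds, we can transform
    \begin{enumerate}[(i)]
        \item a \textsc{Clique}-instance with $N \geq 3$ vertices and parameter $\kappa \geq 2$ into an equivalent \textsc{Join}-instance with $k = \binom{\kappa}{2}$ tables, at most $kN^2$ rows, and width at most $2\lceil \log N \rceil + 1$, and
        \item for any $s \geq 3$, a \textsc{3-Sat}-instance with~$m$ clauses into an equivalent \textsc{Join}-instance with $k = \bigl\lceil m / \lfloor s/3 \rfloor \bigr\rceil$ tables, at most $k2^s$ rows, and width at most~$s$.
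    \end{enumerate}
\end{lemma}

\begin{proof}
    \begin{enumerate}[(i)]
        \item Name the vertices by distinct bit strings of length $\lceil \log N \rceil$ and introduce~$\kappa$ blocks of that many variables.
        For each pair of blocks, create a table whose rows are the ordered pairs of names of adjacent vertices.
        Consistent rows correspond to sequences of~$\kappa$ pairwise adjacent vertices.

        \item Split the clauses into~$k$ groups of at most $\lfloor s/3 \rfloor$ clauses each.
        A group involves at most~$s$ variables, and its table lists the assignments of these variables that satisfy all of its clauses.
        Consistent rows correspond to satisfying assignments of the formula.
        \qedhere
    \end{enumerate}
\end{proof}

\section{The \textsc{Exact Factor}-Problem}
\label{sec:exact-factor}

\subsection{Factors with Parity Conditions}
\label{subsec:parity}

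Fix a \textsc{Join}-instance $(X_1,T_1),\ldots,(X_k,T_k)$ with $|X_i| = s$ for all~$i$, where $s \geq 5$ is odd.

\subparagraph{Tokens and Selectors.}
A \emph{token} is a pair $(x,i)$ with $x \in X_i$, so there are exactly~$ks$ tokens.
For each variable~$x$, arrange the indices~$i$ with $x \in X_i$ in a cyclic order, and let $\sigma_x(i)$ be the successor of~$i$ in this order.
(If~$x$ occurs only in table~$i$, then $\sigma_x(i) = i$.)
With a row $\rho \in T_i$ we associate the set
\[
    S_\rho \coloneqq
    \bigl\{ (x,i) \mid x \in X_i,\ \rho(x) = 1 \bigr\}
    \cup
    \bigl\{ (x,\sigma_x(i)) \mid x \in X_i,\ \rho(x) = 0 \bigr\}
    \text{.}
\]
It consists of exactly~$s$ tokens.
Moreover, however many rows a table has, they involve only few tokens altogether:
\begin{equation}
    \label{eq:few-tokens}
    \Bigl| \bigcup_{\rho \in T_i} S_\rho \Bigr| \leq 2s
    \qquad \text{for } i = 1,\ldots,k\text{.}
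\end{equation}

\begin{lemma}
    \label{lem:partition}
    Rows $\rho_1 \in T_1,\ldots,\rho_k \in T_k$ are consistent if and only if $S_{\rho_1},\ldots,S_{\rho_k}$ are pairwise disjoint.
    In this case each token lies in exactly one of these sets.
\end{lemma}

\begin{proof}
    Consider a variable~$x$ and the indices~$i$ with $x \in X_i$.
    If all the rows~$\rho_i$ agree on~$x$, then either each $S_{\rho_i}$ uses the token $(x,i)$ for~$x$, or each uses $(x,\sigma_x(i))$.
    Either way no token of~$x$ is used twice.
    If they disagree, then going around the cyclic order we find an index~$i$ with successor $j = \sigma_x(i) \neq i$ such that $\rho_i(x) = 0$ and $\rho_j(x) = 1$.
    Then $(x,j)$ lies in both $S_{\rho_i}$ and $S_{\rho_j}$.
    For the last statement, note that~$k$ disjoint sets of size~$s$ cover all~$ks$ tokens.
\end{proof}

If some table is empty or some token lies in no set~$S_\rho$, then there are no consistent rows by \cref{lem:partition}.
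We reject such instances right away and exclude them from now on.

Let~$H$ be the bipartite graph that has one vertex for each token and one vertex~$v_\rho$ for each row~$\rho$, where~$v_\rho$ is adjacent to the tokens in~$S_\rho$.
We call~$v_\rho$ a \emph{selector}.
For $i = 1,\ldots,k$ let~$E_i$ be the set of edges at the selectors~$v_\rho$ with $\rho \in T_i$.
Thus $E_1,\ldots,E_k$ partition the edges of~$H$.
We assign the lists
\[
    B_H(v) \coloneqq
    \begin{cases}
        \{1\} & \text{if $v$ is a token,} \\
        \{0,2,\ldots,s-1\} \cup \{s\} & \text{if $v$ is a selector.}
    \end{cases}
\]
As selectors have degree~$s$, their lists are even-or-full.

\begin{lemma}
    \label{lem:parity}
    The following are equivalent.
    \begin{enumerate}[(a)]
        \item The \textsc{Join}-instance has consistent rows.
        \item Some $B_H$-factor of~$H$ has exactly~$s$ edges in each of $E_1,\ldots,E_k$.
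        \item Some $B_H$-factor of~$H$ has an odd number of edges in each of $E_1,\ldots,E_k$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Given consistent rows $\rho_1,\ldots,\rho_k$, take all edges at $v_{\rho_1},\ldots,v_{\rho_k}$.
    Then each selector has degree~$0$ or~$s$, and each token has degree~$1$ by \cref{lem:partition}.
    So (a) implies~(b).
    Since~$s$ is odd, (b) implies~(c).

    Now let~$F$ be as in~(c).
    For each~$i$, the sum $\sum_{\rho \in T_i} \deg_F(v_\rho) = |F \cap E_i|$ is odd, so there is a row $\rho_i \in T_i$ for which $\deg_F(v_{\rho_i})$ is odd.
    The only odd number in the list of a selector is~$s$.
    Hence~$F$ contains all edges at~$v_{\rho_i}$.
    Each token has degree~$1$ in~$F$, so the sets $S_{\rho_1},\ldots,S_{\rho_k}$ are pairwise disjoint, and (a) follows from \cref{lem:partition}.
\end{proof}

This already separates general factors from matchings.
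Recall that the Pfaffian of the Tutte matrix~\cite{Tutte1947} has one monomial for each perfect matching and can be evaluated in polynomial time, which is what \cref{thm:mvv} is based on.
For a graph $G = (V,E)$ with lists~$B$, let us call a polynomial in the variables $(y_e)_{e \in E}$ a \emph{factor polynomial} if it has the form
\[
    P(y) = \sum_{\text{$B$-factors } F} c_F \prod_{e \in F} y_e
\]
with arbitrary non-zero integers~$c_F$.

\begin{proposition}
    \label{prop:no-tutte}
    Unless \textsc{Clique} is fixed-parameter tractable, the following holds for graphs $G = (V,E)$ and lists~$B$ with short gaps.
    \begin{enumerate}[(i)]
        \item Given a partition $E_1,\ldots,E_k$ of~$E$, we cannot decide in time $f(k) \cdot |V|^{\mathcal{O}(1)}$, for any computable~$f$, whether some $B$-factor has an odd number of edges in each part.
        \item We cannot choose a factor polynomial for each $(G,B)$ in such a way that, given $(G,B)$ and $y \in \mathbb{Z}^E$, its value at~$y$ can be computed in polynomial time.
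    \end{enumerate}
\end{proposition}

\begin{proof}
    \begin{enumerate}[(i)]
        \item Apply \cref{lem:to-join}(i) and construct~$H$ with $s = 2\lceil \log N \rceil + 1$.
        This takes polynomial time and yields $k = \binom{\kappa}{2}$ parts.
        By \cref{lem:parity}, the resulting instance is equivalent to the \textsc{Clique}-instance.

        \item Suppose that we can evaluate factor polynomials~$P$.
        We solve the problem in~(i) by the usual sieve over signs.
        For $\varepsilon \in \{-1,1\}^k$, let~$y^\varepsilon$ arise from~$y$ by multiplying~$y_e$ by~$\varepsilon_i$ for all~$i$ and all $e \in E_i$.
        Consider
        \[
            Q(y) \coloneqq \sum_{\varepsilon \in \{-1,1\}^k} \varepsilon_1 \cdots \varepsilon_k \, P(y^\varepsilon)
            = \sum_{\text{$B$-factors } F} c_F \prod_{i=1}^k \bigl(1 - (-1)^{|F \cap E_i|}\bigr) \prod_{e \in F} y_e
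            \text{.}
        \]
        This polynomial is non-zero if and only if some $B$-factor is odd on each part.
        Its degree is at most~$|E|$.
        So if it is non-zero, then by the Schwartz--Zippel Lemma~\cite{Schwartz1980,Zippel1979} it vanishes at a uniformly random point of $\{1,\ldots,3|E|\}^E$ with probability at most~$1/3$.
        One evaluation of~$Q$ takes~$2^k$ evaluations of~$P$, which contradicts~(i).
        \qedhere
    \end{enumerate}
\end{proof}

\subsection{Reduction to One Size Condition}
\label{subsec:size}

Next we replace the~$k$ conditions of \cref{lem:parity} by a condition on the total number of edges.
The graph grows by a factor that is exponential in~$k$.
It is essential that the base of this exponential depends only on the width and not on the number of rows.

\begin{proposition}
    \label{prop:reduction}
    Let $s \geq 5$ be odd.
    Given a \textsc{Join}-instance with~$k$ tables, $r$~rows and width at most~$s$, we can in time $\bigl(r \cdot (2s+1)^k\bigr)^{\mathcal{O}(1)}$ either conclude that it has no consistent rows, or construct a bipartite graph~$G'$ of maximum degree at most~$s$ and an integer~$t'$ such that~$G'$ has an even-or-full factor of size~$t'$ if and only if there are consistent rows.
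\end{proposition}

\begin{proof}
    We start from the graph~$H$ of \cref{subsec:parity} and first build an intermediate graph~$G$ in which some lists are not yet even-or-full.
    Set
    \[
        D \coloneqq 2s+1\text{,} \qquad
        \ell \coloneqq \lceil \log r \rceil + 1\text{,} \qquad
        w_i \coloneqq 2D^k + D^{i-1} \quad \text{for } i = 1,\ldots,k\text{.}
    \]
    Each token~$u$ is replaced by a tree~$R_u$ of maximum degree at most~$3$.
    This tree has a \emph{root} of degree~$1$ and exactly $\deg_H(u)$ further leaves, called \emph{ports}, all at distance~$\ell$ from the root.
    As $1 \leq \deg_H(u) \leq r \leq 2^{\ell-1}$, we obtain such a tree from a complete binary tree of depth $\ell-1$ by keeping the paths from its top vertex to $\deg_H(u)$ of its leaves and attaching the root to the top vertex.
    Each edge $uv_\rho \in E_i$ of~$H$ is replaced by a path of length~$w_i$ from~$v_\rho$ to a port of~$R_u$, using each port once.
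    We call this path an \emph{$i$-link}.

    Let~$G$ be the resulting graph.
    Its lists~$B$ are as follows:
    Selectors keep their lists, roots get the list~$\{1\}$, and all other vertices, which have degree~$2$ or~$3$, get the list~$\{0,2\}$.
    The graph~$G$ is bipartite.
    Indeed, color the tree vertices by the parity of their distance from their root and the selectors by the parity of $\ell+1$.
    This extends to the links because each~$w_i$ is odd.
    Finally, let
    \[
        t \coloneqq ks\ell + s \sum_{i=1}^k w_i\text{.}
    \]

    \begin{claim}
        \label{claim:size}
        The graph~$G$ has a $B$-factor of size~$t$ if and only if there are consistent rows.
    \end{claim}

    \begin{claimproof}
        If there are consistent rows, consider a $B_H$-factor as in \cref{lem:parity}(b).
        Take the links that correspond to its edges.
        Exactly one of them ends in each tree~$R_u$, and we add the path from its port to the root of~$R_u$.
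        This is a $B$-factor of~$G$ of size~$t$.

        Conversely, let~$F$ be a $B$-factor of size~$t$.
        The inner vertices of a link have list $\{0,2\}$, so~$F$ contains either all edges of the link or none.
        In the first case we call the link \emph{used}.
        Let~$d_i$ be the number of used $i$-links.

        Consider a tree~$R_u$.
        Its root has degree~$1$ in~$F$, and its other vertices have degree~$0$ or~$2$.
        Following~$F$ from the root, we therefore descend in~$R_u$ until we leave it at a port through a used link.
        So at least one used link ends in~$R_u$, and~$F$ has at least~$\ell$ edges in~$R_u$.
        Summing over the~$ks$ tokens gives
        \[
            \sum_{i=1}^k d_i \geq ks
            \qquad \text{and} \qquad
            |F| \geq ks\ell + \sum_{i=1}^k d_i w_i
            \text{.}
        \]
        If the first inequality were strict, then, as $s \sum_{i=1}^k D^{i-1} = (D^k-1)/2$, we would get
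        \[
            \sum_{i=1}^k d_i w_i
            \geq 2D^k(ks+1)
            > 2D^k ks + s \sum_{i=1}^k D^{i-1}
            = s \sum_{i=1}^k w_i
        \]
        and hence $|F| > t$.
        Thus $\sum_i d_i = ks$, and exactly one used link ends in each tree.
        In particular, the used links correspond to a $B_H$-factor of~$H$ with~$d_i$ edges in~$E_i$ for each~$i$.

        Further, the edges of~$F$ in~$R_u$ form a forest whose only vertices of odd degree are the root and one port.
        So they form the path of length~$\ell$ between these two, and $|F| = ks\ell + \sum_i d_i w_i$.
        Comparing this with~$t$ and using $\sum_i d_i = ks$ leaves
        \[
            \sum_{i=1}^k d_i D^{i-1} = \sum_{i=1}^k s D^{i-1}\text{.}
        \]
        The used $i$-links end in distinct trees, so $0 \leq d_i \leq 2s < D$ by~\eqref{eq:few-tokens}.
        Both sides are therefore representations in base~$D$, and $d_i = s$ for all~$i$.
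        By \cref{lem:parity} there are consistent rows.
    \end{claimproof}

    Two kinds of vertices of~$G$ do not have even-or-full lists: the~$ks$ roots, and the tree vertices of degree~$3$, which we call \emph{branch vertices}.
    Let~$M$ be the number of edges of~$G$ and let $t' \coloneqq t + ks(M+1)$.
    We obtain~$G'$ from~$G$ by attaching a pendant path of length $M+1$ to each root and a pendant path of length $t'+1$ to each branch vertex.
    In~$G'$, roots have degree~$2$ and branch vertices have degree~$4$.
    So~$G'$ is bipartite and has maximum degree at most~$s$.

    \begin{claim}
        \label{claim:even-or-full}
        The graph~$G'$ has an even-or-full factor of size~$t'$ if and only if~$G$ has a $B$-factor of size~$t$.
    \end{claim}

    \begin{claimproof}
        Adding the pendant paths at all roots to a $B$-factor of size~$t$ gives an even-or-full factor of size~$t'$.

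        Conversely, let~$F'$ be an even-or-full factor of size~$t'$.
        It contains each pendant path entirely or not at all.
        The paths at the branch vertices are too long, so~$F'$ contains none of them.
        If~$F'$ missed the path at some root, then $|F'| \leq M + (ks-1)(M+1) < t'$.
        So it contains the paths at all roots, and the restriction~$F$ of~$F'$ to~$G$ has size~$t$.
        Each root has degree~$2$ in~$F'$ and hence degree~$1$ in~$F$.
        Each branch vertex has even degree at most~$3$ in~$F$.
        All remaining vertices of~$G$ have the same edges and lists in~$G$ as in~$G'$.
        Thus~$F$ is a $B$-factor.
    \end{claimproof}

    The two claims give the desired equivalence.
    As~$H$ has~$rs$ edges, we have $M \leq rs(\ell + 3D^k)$ and $t \leq ks(\ell + 3D^k)$.
    Since $k,s \leq D^k$, the numbers~$M$ and~$t'$, and with them the size of~$G'$, are polynomial in $r \cdot D^k$.
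    So is the time for the construction.
\end{proof}

\subsection{The Lower Bounds}
\label{subsec:lower-bounds}

It remains to combine \cref{prop:reduction} with \cref{lem:to-join}.
For \textsc{3-Sat} there is a trade-off:
Wider tables have more rows, but we need fewer tables, which makes the links shorter.

\begin{proof}[Proof of \cref{thm:main}]
    For~(i), consider a \textsc{Clique}-instance with $N \geq 3$ vertices and parameter $\kappa \geq 2$.
    Let $b = \lceil \log N \rceil$ and $k = \binom{\kappa}{2}$.
    By \cref{lem:to-join}(i) and \cref{prop:reduction} with $s = 2b+1$, we either solve it directly or obtain an equivalent instance of \textsc{Exact Factor}, in time polynomial in $kN^2(4b+3)^k$.
    There is a computable threshold~$b_0(k)$ such that $(4b+3)^k \leq 2^b \leq 2N$ whenever $b \geq b_0(k)$.
    Hence $(4b+3)^k \leq (4b_0(k)+3)^k + 2N$ in any case, and the reduction takes time $f(\kappa) \cdot N^{\mathcal{O}(1)}$ for a computable function~$f$.
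    A polynomial-time algorithm for \textsc{Exact Factor} would thus make \textsc{Clique} fixed-parameter tractable.

    For (ii) and~(iii), consider a \textsc{3-Sat}-instance with~$m$ clauses and an integer $\Delta \geq 5$.
    Let~$s$ be the largest odd integer with $s \leq \Delta$.
    Then $\lfloor s/3 \rfloor \geq \Delta/6$ and $2s+1 \leq \Delta^2$.
    So \cref{lem:to-join}(ii) yields $k \leq \min\{m,\ 6m/\Delta + 1\}$ tables and $r \leq m2^\Delta$ rows, and
    \[
        \log\bigl(r \cdot (2s+1)^k\bigr)
        \leq \log m + \Delta + 2\Bigl(\frac{6m}{\Delta} + 1\Bigr) \log \Delta
        \text{.}
    \]
    By \cref{prop:reduction}, we either solve the instance directly or obtain an equivalent instance of \textsc{Exact Factor} of maximum degree at most~$\Delta$.
    For an absolute constant $C \geq 1$, both its number~$n$ of vertices and the time to construct it are at most~$2^L$, where
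    \[
        L \coloneqq C \Bigl( \Delta + \log m + \frac{m \log \Delta}{\Delta} \Bigr)\text{.}
    \]
    Let~$\delta$ be the constant from ETH and set $c \coloneqq \delta / (32C^2)$.

    To prove~(ii), choose $\Delta = \lceil \sqrt{m \log m} \rceil$.
    For large~$m$ we get $L \leq L' \coloneqq 4C\sqrt{m \log m}$.
    The function $z \mapsto z^2/\log z$ is increasing for $z \geq 2$, and $2 \leq \log n \leq L'$.
    Therefore
    \[
        \frac{(\log n)^2}{\log\log n}
        \leq \frac{(L')^2}{\log L'}
        \leq \frac{16C^2 m \log m}{\frac{1}{2}\log m}
        = 32C^2 m
        \text{.}
    \]
    An algorithm with running time $\mathcal{O}(n^{c \log n/\log\log n})$ would hence solve \textsc{3-Sat} in time $2^{L'} + \mathcal{O}(2^{\delta m}) = \mathcal{O}(2^{\delta m})$, contradicting ETH.

    To prove~(iii), let $\Delta \geq 5$ be a constant with $c\Delta/\log\Delta \geq 1$.
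    For large~$m$ we get $L \leq 2Cm \log\Delta / \Delta$.
    So both~$2^L$ and $n^{c\Delta/\log\Delta}$ are at most $2^{2Ccm} \leq 2^{\delta m}$, and an algorithm with running time $\mathcal{O}(n^{c\Delta/\log\Delta})$ again contradicts ETH.
\end{proof}

As announced, this excludes reductions to matchings that keep track of the size, whether or not they are built from local gadgets.

\begin{corollary}
    \label{cor:no-reduction}
    Unless \textsc{Clique} is fixed-parameter tractable, no polynomial-time algorithm maps each bipartite graph~$G$ to an integer~$a$ and a graph~$G^*$ with non-negative integer edge weights encoded in unary, such that for all~$t$ the graph~$G$ has an even-or-full factor of size~$t$ if and only if~$G^*$ has a perfect matching of weight $t + a$.
\end{corollary}

\begin{proof}
    Together with \cref{thm:mvv}, such an algorithm would contradict \cref{thm:main}(i).
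\end{proof}

\subsection{Violating Two Lists}
\label{subsec:almost}

The hardness of \textsc{Exact Factor} disappears under a very small relaxation.
Define the \emph{deficiency} of an edge set~$F$ as $\defi(F) \coloneqq \sum_{v} \dist(\deg_F(v), B(v))$, where $\dist(d,B(v))$ is the distance from~$d$ to a nearest element of~$B(v)$.
So the $B$-factors are the sets of deficiency~$0$.
The following is an analog of a result of Yuster~\cite{Yuster2012} for \textsc{Exact Matching}.
Like his proof, ours moves gradually from a minimum solution to a maximum solution.

\begin{proposition}
    \label{prop:almost}
    Given a graph, lists~$B$ with short gaps, and an integer~$t$, we can in deterministic polynomial time either conclude that there is no $B$-factor of size~$t$, or find an edge set~$F$ with $|F| = t$ and $\defi(F) \leq 2$.
\end{proposition}

\begin{proof}
    Use \cref{thm:optimal-factor} to compute a smallest $B$-factor~$F^-$ and a largest $B$-factor~$F^+$.
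    Unless they exist and $|F^-| \leq t \leq |F^+|$, there is no $B$-factor of size~$t$.
    Otherwise, start with $F = F^-$ and, as long as $F \neq F^+$, \emph{flip} an edge of the symmetric difference $F \mathbin{\triangle} F^+$, that is, add it to~$F$ or remove it from~$F$.
    We choose this edge as follows.

    If $\defi(F) = 0$, take any edge of $F \mathbin{\triangle} F^+$.
    Two degrees change by one, so the new deficiency is at most~$2$.
    If $\defi(F) > 0$, pick a vertex~$v$ with $\deg_F(v) \notin B(v)$.
    As $\deg_F(v) \neq \deg_{F^+}(v)$, there is an edge of $F \mathbin{\triangle} F^+$ at~$v$ whose flip moves $\deg_F(v)$ towards $\deg_{F^+}(v)$, and we take this edge.
    The flip decreases the term of~$v$ in the deficiency by one.
    This is clear if $\deg_F(v)$ lies below the minimum or above the maximum of~$B(v)$.
    In the remaining case both $\deg_F(v) - 1$ and $\deg_F(v) + 1$ belong to~$B(v)$, because gaps are short.
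    The term of the other endpoint increases by at most one, so the deficiency does not increase.

    Hence $\defi(F) \leq 2$ throughout.
    We reach~$F^+$ after $|F^- \mathbin{\triangle} F^+|$ flips, each of which changes~$|F|$ by one.
    So at some point we have $|F| = t$.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

We answered \cref{quest:exact} in the negative, assuming that \textsc{Clique} is not fixed-parameter tractable.
So while short gaps suffice for deciding existence and for optimization, they do not suffice for prescribing the size.

Our reduction does not show \textsf{NP}-hardness, since its output has size exponential in the number of tables.
When applied to \textsc{3-Sat}, the number of rows and the length of the links balance at $2^{\Theta(\sqrt{m \log m})}$, which is where the exponent $\log n / \log\log n$ comes from.
We do not know whether this is a limitation of the method or the true complexity of the problem.

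\begin{question}
    \label{quest:quasi-polynomial}
    Can \textsc{Exact Factor} be solved in randomized quasi-polynomial time, or even in time $n^{\mathcal{O}(\log n/\log\log n)}$?
\end{question}

Under ETH, a positive answer would mean that \textsc{Exact Factor} is neither solvable in polynomial time nor \textsf{NP}-hard.

\medskip

For graphs of maximum degree~$\Delta$, \cref{thm:main}(iii) shows that the exponent of a polynomial-time algorithm has to grow with~$\Delta$, but it leaves room for such an algorithm for each fixed~$\Delta$.
We do not know one even for $\Delta = 3$, where $\{0,1,3\}$ and $\{0,2,3\}$ are the only lists with short gaps that are neither intervals nor parity intervals.
Likewise, \cref{prop:no-tutte} does not exclude a polynomial-time algorithm for each fixed number of parity conditions.
The first case is to decide whether there is a $B$-factor with an odd number of edges.

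\medskip

Lastly, our construction depends on many selectors sharing few tokens, and so the graphs it produces are in general not planar.
It would be interesting to know whether \cref{quest:exact} has a positive answer for planar graphs.

\end{document}
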